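\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\GGamma{{\bm\Gamma}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}

\title{Effective admittivity of a cell suspension\\ by direct energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for the periodic and stochastic homogenization theorems of Ammari, Garnier, Giovangigli, Jing and Seo on suspensions of cells with resistive membranes, and for their formula for the effective admittivity of a dilute periodic suspension. Both homogenization theorems are deduced from a single energy estimate, in which the membrane terms cancel before any limit is taken. The dilute formula is obtained by inserting an explicit function into the cell problem, and its remainder is improved from $o(f^2)$ to $O(f^3)$, where $f$ is the volume fraction.
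\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35B27, 35J25, 35R60.}

\tableofcontents

\section{Introduction}

A cell membrane is thin and conducts poorly. The current passes through it continuously, but the potential jumps by an amount proportional to that current. On a large scale, a suspension of cells then behaves like a homogeneous conductor with a complex, frequency-dependent admittivity $K^*$. The computation of such effective coefficients goes back to Maxwell, Lorentz and Rayleigh; see \cite{Milton}.

Ammari, Garnier, Giovangigli, Jing and Seo \cite{AGGJS} based a method of spectroscopic imaging on four theorems about $K^*$. The first is periodic homogenization. The second expands $K^*$ for dilute suspensions in terms of a membrane polarization tensor. The last two treat random deformations of the periodic medium, of the kind introduced in \cite{BLL}.

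Several routes to results of this type are known. Homogenization with interfacial resistance was studied earlier by Hummel \cite{Hummel} and Monsurr\`o \cite{Monsurro}. The periodic proof in \cite{AGGJS} combines uniform extension operators, two-scale compactness \cite{Allaire} in the bulk and on the membranes, and an auxiliary problem that identifies the limit of the jump term. Donato, Le Nguyen and Tardieu \cite{DLT} use two unfolding operators and relate their traces. For a related membrane model, Amar and Gianni \cite{AG} estimate the error directly, using second-order correctors and a smooth limit. In the random case, \cite{AGGJS} and its sequel by Jing \cite{Jing} construct the corrector through a vanishing absorption term and control its growth by elliptic regularity up to the membranes. The dilute formula is proved in \cite{AGGJS}, following Ammari, Kang and Touibi \cite{AKT}, by inverting a periodic boundary integral operator and expanding the inverse. Related series expansions are given in \cite{DMP}.

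In this paper we prove all four theorems by a shorter route. For homogenization, we compare the potential $u_\eps$ with
\[
z_\eps(x)=u_0(x)+\eps\sum_i\phi_i(x)\,w_i(x/\eps),
\]
where the $w_i$ are the correctors and $\phi$ is a smooth, compactly supported approximation of $\nabla u_0$. The residual of $z_\eps$ contains no integral over the membranes. To estimate it, we only need to know that a function of bounded energy is close to a function in $H^1(\Omega)$, and the resolvent of the Neumann Laplacian supplies one. The periodic proof thus uses no extension operator, no two-scale or unfolding compactness theorem, no convergence on surfaces, and no regularity of $u_0$ or $w_i$. The same estimate covers the random case, where the corrector comes from one application of the Lax--Milgram theorem. For the dilute formula, we prescribe the field felt by one cell instead of the mean field. An approximate corrector can then be written down, and no periodic integral operator has to be inverted.

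The ingredients have classical sources. Comparison with a first-order expansion is the method of \cite{BLP,JKO}, and testing the corrector equation with a cut-off multiple of the unknown is Tartar's device \cite{MT}. The use of $H^2$ regularity to control functions with jumps comes from Arnold's analysis of discontinuous finite elements \cite{Arnold}. For perforated domains, extension operators were already avoided by Allaire and Murat \cite{AM}. The dilute argument is Lorentz's local field argument, with the splitting of the periodic Green function used in \cite{AKT,AGGJS}; see \cite{DG} for energy comparisons with a single inclusion in a problem without membranes. The random corrector is built by Kozlov's Hilbert space method \cite{Kozlov,JKO}, with the test functions and the uniqueness argument that are usual for stationary coefficients \cite{Neukamm}. Our contribution is to combine these ideas so that the membranes require no separate limit analysis. No result of \cite{AGGJS} is used.

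Section \ref{sec:setting} describes the model and states the theorems, numbered as in \cite{AGGJS}. Section \ref{sec:analysis} contains the main estimate. Sections \ref{sec:periodic}, \ref{sec:dilute} and \ref{sec:random} treat the periodic, dilute and random cases. The appendix recalls the extension operator that appears in the statements of the random theorems.

\section{Problem settings and main results}\label{sec:setting}

Functions are complex valued, the dot product is bilinear, and repeated indices are summed over $\{1,2\}$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $Q_N=[-N,N]^2$.

\subsection{Periodic domain}

Let $\Omega\subset\R^2$ be a bounded connected open set of class $\mathcal C^2$, and let $Y=[0,1]^2$. The reference cell $Y^-\subset Y$ is a $\mathcal C^{2,\eta}$ domain with $d:=\operatorname{dist}(Y^-,\partial Y)>0$. Put
\[
\Gamma=\partial Y^-,\qquad Y^+=Y\setminus\overline{Y^-},\qquad \GGamma=\Z^2+\Gamma .
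\]
For $0<\eps\le1$ we retain some of the cells $\eps(\ell+Y^-)$, $\ell\in\Z^2$, subject to the following condition.
\begin{enumerate}
\item[(G)] The closure of each retained cell lies in $\Omega$. For each compact $S\subset\Omega$, all cells meeting $S$ are retained once $\eps$ is small enough.
\end{enumerate}
This covers both conventions of \cite{AGGJS} for the cells near $\partial\Omega$, and it lets them come arbitrarily close to $\partial\Omega$. The union of the retained cells is $\Omega_\eps^-$, and we set $\Gamma_\eps=\partial\Omega_\eps^-$ and $\Omega_\eps^+=\Omega\setminus\overline{\Omega_\eps^-}$.

\subsection{Governing equation}

The admittivity is $k_0=\sigma_0+i\omega\epsilon_0$ inside and outside the cells. The reference membrane has thickness $\delta>0$ and admittivity $k_m=\sigma_m+i\omega\epsilon_m$. Here $\sigma_0,\sigma_m>0$ and $\epsilon_0,\epsilon_m\ge0$. With $\beta=\delta/k_m$ and $\alpha=\beta k_0$, we have
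\begin{equation}\label{eq:alpha}
\Re\,\alpha^{-1}=\frac{\sigma_0\sigma_m+\omega^2\epsilon_0\epsilon_m}{\delta|k_0|^2}>0 .
\end{equation}

Let $\Sigma$ be a union of membranes, with unit normal $n$ pointing out of the cells. A function $v$ is \emph{piecewise $H^1$} if it is $H^1$ on each side of $\Sigma$ in bounded regions. Then $\nabla v$ denotes its piecewise gradient, $v^+$ and $v^-$ its outer and inner traces, and $[v]=v^+-v^-$ its jump. In a bounded Lipschitz domain $D$ containing $\Sigma$, Green's formula for a vector field $q$ with no normal jump reads
\begin{equation}\label{eq:green}
\int_D(\nabla v\cdot q+v\,\nabla\cdot q)+\int_\Sigma[v]\,q\cdot n=\int_{\partial D}v\,q\cdot n .
\end{equation}
We say that $U$ \emph{solves $\T(\Sigma,\lambda)$} in an open set if
\[
\Delta U=0\ \text{ off }\Sigma,\qquad [\partial_nU]=0\ \text{ and }\ [U]=\lambda\,\partial_nU\ \text{ on }\Sigma .
\]
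This is understood weakly: $\int\nabla U\cdot\nabla\bar v+\lambda^{-1}\int_\Sigma[U][\bar v]=0$ for all piecewise $H^1$ functions $v$ with compact support in that set.

Given $g\in L^2(\partial\Omega)$ with mean zero, the potential $u_\eps$ is defined by
\begin{equation}\label{eq:ueps}
u_\eps\text{ solves }\T(\Gamma_\eps,\eps\alpha)\text{ in }\Omega,\qquad k_0\partial_nu_\eps=g\text{ on }\partial\Omega,\qquad\int_{\Omega_\eps^+}u_\eps=0 .
\end{equation}
The homogenized problem is to find $u_0\in H^1(\Omega)$ with
\begin{equation}\label{eq:u0}
\nabla\cdot K^*\nabla u_0=0\text{ in }\Omega,\qquad n\cdot K^*\nabla u_0=g\text{ on }\partial\Omega,\qquad\int_\Omega u_0=0 .
\end{equation}

\subsection{Main results in the periodic case}

For $p\in\C^2$, the corrector $w_p$ is defined up to a constant by the cell problem
\begin{equation}\label{eq:cell}
w_p\text{ is $Y$-periodic},\qquad p\cdot y+w_p\text{ solves }\T(\GGamma,\alpha)\text{ in }\R^2 .
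\end{equation}
With $w_i=w_{e_i}$, the effective admittivity is
\begin{equation}\label{eq:K}
K^*_{ij}=k_0\Big(\delta_{ij}+\int_Y\nabla w_i\cdot e_j\Big).
\end{equation}
Recall that $h_\eps$ \emph{two-scale converges} to $h(x,y)$ if $\int_\Omega h_\eps(x)\psi(x,x/\eps)\,dx\to\int_\Omega\int_Yh\psi$ for every $\psi\in L^2(\Omega;\mathcal C_\sharp(Y))$, where $\sharp$ indicates periodicity.

\begin{thm}\label{thm:periodic}
Problems \eqref{eq:ueps} and \eqref{eq:u0}, with $K^*$ given by \eqref{eq:K}, have unique solutions. As $\eps\to0$:
\begin{enumerate}
\item[\upshape(i)] $u_\eps\to u_0$ strongly in $L^2(\Omega)$, and hence in the two-scale sense;
\item[\upshape(ii)] $\nabla u_\eps$ two-scale converges to $\nabla u_0(x)+\nabla_yu_1(x,y)$, where $u_1(x,y)=\partial_iu_0(x)\,w_i(y)$.
\end{enumerate}
\end{thm}

The second theorem involves the double layer potential on the boundary $\Sigma$ of a bounded $\mathcal C^{2,\eta}$ domain,
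\[
\mathcal D_\Sigma\varphi(x)=\frac1{2\pi}\int_\Sigma\frac{\partial\ln|x-y|}{\partial n(y)}\,\varphi(y)\,ds(y),\qquad\varphi\in H^{1/2}(\Sigma).
\]
We use its standard properties \cite[Chapters 6--8]{McLean}. It is harmonic off $\Sigma$ and piecewise $H^1$, its jump is $-\varphi$, and its two normal derivatives have a common value $\mathcal L_\Sigma\varphi$. The operator $\mathcal L_\Sigma$ is nonnegative and satisfies G\aa rding's inequality, so $I+\alpha\mathcal L_\Sigma:H^{1/2}(\Sigma)\to H^{-1/2}(\Sigma)$ is invertible.

Fix a bounded $\mathcal C^{2,\eta}$ domain $B$ of area one. Its membrane polarization tensor is
\begin{equation}\label{eq:M}
M_{ij}=\alpha\int_{\partial B}n_j\psi_i^*\,ds,\qquad\psi_i^*=-(I+\alpha\mathcal L_{\partial B})^{-1}n_i .
\end{equation}
In a dilute suspension, $Y^-=y_0+\rho B$ with $y_0$ interior to $Y$ and $\rho$ small. The volume fraction is $f=\rho^2$. As in \cite[Section 5.1]{AGGJS}, the membrane shrinks with the cell, so that $\alpha$ is replaced by $\rho\alpha$ in \eqref{eq:cell}.

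\begin{thm}\label{thm:dilute}
As $f\to0$, the effective admittivity of the dilute suspension satisfies
\[
K^*=k_0\Big(I+fM\big(I-\tfrac f2M\big)^{-1}\Big)+O(f^3).
\]
\end{thm}

\subsection{Stationary ergodic setting}

Let $(\tau_\ell)_{\ell\in\Z^2}$ be an ergodic measure-preserving action on a probability space $(\mathcal O,\mathcal F,\mathbb P)$. A random field $F$ is \emph{stationary} if $\E\int_Y|F|<\infty$ and $F(y+\ell,\gamma)=F(y,\tau_\ell\gamma)$ almost everywhere, for each $\ell\in\Z^2$. It is \emph{square integrable} if $\E\int_Y|F|^2<\infty$. The same terms apply to fields on $\GGamma$, with $\Gamma$ in place of $Y$.

We use the ergodic theorem in the following form \cite{BLL,JKO}. Almost surely, the mean of a stationary field $F$ over $Q_N$ tends to $\E\int_YF$. If $F$ is also square integrable, then almost surely
\begin{equation}\label{eq:ergodic}
F(\cdot/\eps)\rightharpoonup\E\int_YF\quad\text{weakly in }L^2_{\rm loc}(\R^2).
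\end{equation}

Let $\Phi$ be a random $\mathcal C^1$ diffeomorphism of $\R^2$. The hypotheses on $\Phi$, with deterministic constants $\kappa,\kappa'$, are
\begin{gather}
\nabla\Phi\text{ is stationary},\qquad\det\nabla\Phi\ge\kappa>0,\qquad|\nabla\Phi|\le\kappa',\label{eq:Phi1}\\
|\Phi(y)-y|\le d/2\quad\text{for all }y.\label{eq:Phi2}
\end{gather}
By \eqref{eq:Phi1}, $\Phi$ is bi-Lipschitz with deterministic constants. The cells are now $\eps\Phi(\ell+Y^-)$. We retain those for which $\eps(\ell+Y)$ lies in $\Omega$ at distance at least $\eps d$ from $\partial\Omega$. Under \eqref{eq:Phi2}, the corresponding sets $\eps\Phi(\ell+Y)$ lie in $\Omega$ and (G) holds. In the random case $Y^+$ is taken to be connected. This is implicit in \cite{AGGJS}, where Poincar\'e's inequality is applied on $Y^+$.

\subsection{Main results in the random case}

\begin{thm}\label{thm:aux}
Assume \eqref{eq:Phi1} and let $p\in\C^2$. Up to an additive random constant, there is exactly one random piecewise $H^1$ function $w_p$ such that:
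\begin{enumerate}
\item[\upshape(i)] almost surely, $p\cdot y+w_p$ solves $\T(\Phi(\GGamma),\alpha)$ in $\R^2$;
\item[\upshape(ii)] $\tilde w_p=w_p\circ\Phi$ has a stationary gradient;
\item[\upshape(iii)] the restriction of $\tilde w_p$ to $\Z^2+Y^+$ has an extension $\tilde w_p^{\rm ext}\in H^1_{\rm loc}(\R^2)$ with $\E\int_Y\nabla\tilde w_p^{\rm ext}=0$.
\end{enumerate}
\end{thm}

The jump condition in (i) is $[w_p]=\beta k_0\,n\cdot(p+\nabla w_p)$. The term in $p$ is missing from the displayed statement in \cite{AGGJS}, but it is present in the proof there and in \cite{Jing}.

\begin{thm}\label{thm:random}
Assume \eqref{eq:Phi1} and \eqref{eq:Phi2}. Put $\varrho=\det(\E\int_Y\nabla\Phi)^{-1}$ and
\[
\theta=\varrho\,\E\int_{Y^-}\det\nabla\Phi,\qquad K^*_{ij}=k_0\Big(\delta_{ij}+\varrho\,\E\int_{\Phi(Y)}\nabla w_{e_i}\cdot e_j\Big).
\]
Then $\theta<1$, and \eqref{eq:u0} has a unique solution $u_0$, which is deterministic. Almost surely, as $\eps\to0$:
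\begin{enumerate}
\item[\upshape(i)] $u_\eps|_{\Omega_\eps^+}$ has an extension $u_\eps^{\rm ext}$ that converges to $u_0$ weakly in $H^1(\Omega)$;
\item[\upshape(ii)] $u_\eps\to u_0$ strongly and $\chi_{\Omega_\eps^-}u_\eps\rightharpoonup\theta u_0$ weakly in $L^2(\Omega)$.
\end{enumerate}
\end{thm}

\section{Analysis of the problem}\label{sec:analysis}

This section applies to the periodic medium and to each realization of the random one. Constants $C$ do not depend on $\eps$. On $W_\eps=H^1(\Omega\setminus\Gamma_\eps)$, define
\[
a_\eps(u,v)=\int_\Omega\nabla u\cdot\nabla\bar v+\frac1{\eps\alpha}\int_{\Gamma_\eps}[u][\bar v],\qquad
\|v\|_\eps^2=\|\nabla v\|^2+\frac1\eps\int_{\Gamma_\eps}|[v]|^2 .
\]
By \eqref{eq:alpha}, $\|v\|_\eps^2\le C\,\Re\,a_\eps(v,v)$. The weak form of \eqref{eq:ueps}, apart from the normalization, is
\begin{equation}\label{eq:weak}
a_\eps(u_\eps,v)=k_0^{-1}\int_{\partial\Omega}g\bar v\qquad\text{for all }v\in W_\eps .
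\end{equation}
Each cell is the dilation by $\eps$ of a uniformly bi-Lipschitz image of $Y^-$. The trace inequality of $Y^-$, rescaled and summed over the cells, therefore gives
\begin{equation}\label{eq:trace}
\eps\int_{\Gamma_\eps}|h^-|^2\le C\big(\|h\|^2+\eps^2\|\nabla h\|^2\big)\qquad\text{for }h\in W_\eps .
\end{equation}

\subsection{Smoothing, existence and uniqueness}

\begin{lem}\label{lem:smooth}
For each $v\in W_\eps$ with $\int_\Omega v=0$, there is $V\in H^1(\Omega)$ such that
\[
\|V\|_{H^1(\Omega)}+\eps^{-1}\|v-V\|+\eps^{-1/2}\|v-V\|_{L^2(\partial\Omega)}\le C\|v\|_\eps .
\]
\end{lem}

\begin{proof}
Let $V$ solve $V-\eps^2\Delta V=v$ in $\Omega$ with $\partial_nV=0$ on $\partial\Omega$. Then $\int_\Omega V=0$. Regularity for the Neumann Laplacian on the fixed domain $\Omega$ gives $V\in H^2(\Omega)$ and $\|\nabla^2V\|\le C\|\Delta V\|$ \cite[Chapter 2]{Grisvard}. Using \eqref{eq:green} with $q=\nabla\bar V$, and then \eqref{eq:trace} for $\nabla V$, we find
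\begin{align*}
\|\nabla V\|^2+\eps^2\|\Delta V\|^2=-\int_\Omega v\,\Delta\bar V
&=\int_\Omega\nabla v\cdot\nabla\bar V+\int_{\Gamma_\eps}[v]\,\partial_n\bar V\\
&\le C\|v\|_\eps\big(\|\nabla V\|+\eps\|\Delta V\|\big).
\end{align*}
Since $h:=v-V=-\eps^2\Delta V$, this bounds the first two terms.

By \eqref{eq:trace} and $h^+=h^-+[v]$, it follows that $\int_{\Gamma_\eps}|h^+|^2\le C\eps\|v\|_\eps^2$. Fix a field $\nu\in\mathcal C^1(\overline\Omega)$ equal to $n$ on $\partial\Omega$. The divergence theorem for $|h|^2\nu$ in $\Omega_\eps^+$ yields
\[
\int_{\partial\Omega}|h|^2\le C\Big(\|h\|^2+\|h\|\,\|\nabla h\|+\int_{\Gamma_\eps}|h^+|^2\Big)\le C\eps\|v\|_\eps^2 .\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:poincare}
\|v\|+\|v\|_{L^2(\partial\Omega)}\le C\|v\|_\eps\qquad\text{if }\int_\Omega v=0 .
\end{equation}
Since $g$ has mean zero, the Lax--Milgram theorem applies to \eqref{eq:weak} on $W_\eps/\C$. Hence \eqref{eq:ueps} has a unique solution, and
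\begin{equation}\label{eq:apriori}
\|u_\eps\|_\eps\le C\|g\|_{L^2(\partial\Omega)} .
\end{equation}

\subsection{Energy estimate for the error}

\begin{prop}\label{prop:main}
Let $\theta<1$, and let $A$ be a constant matrix with $\Re(Ap\cdot\bar p)>0$ for all $p\in\C^2\setminus\{0\}$. Suppose that functions $w_1^\eps,w_2^\eps$ have the following properties in every open set $D\Subset\Omega$:
\begin{enumerate}
\item[\upshape(a)] for small $\eps$, $w_i^\eps\in H^1(D\setminus\Gamma_\eps)$ and $x_i+w_i^\eps$ solves $\T(\Gamma_\eps,\eps\alpha)$ in $D$;
\item[\upshape(b)] in $L^2(D)$, $w_i^\eps\to0$ strongly, while $J_i^\eps:=e_i+\nabla w_i^\eps\rightharpoonup Ae_i$ and $\chi_{\Omega_\eps^-}\rightharpoonup\theta$ weakly.
\end{enumerate}
Then \eqref{eq:u0} with $K^*=k_0A$ has a unique solution $u_0$, and $u_\eps\to u_0$ in $L^2(\Omega)$. Moreover, with $C$ independent of $\phi$,
\begin{equation}\label{eq:corrector}
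\limsup_{\eps\to0}\|\nabla u_\eps-\phi_iJ_i^\eps\|\le C\|\nabla u_0-\phi\|\qquad\text{for all }\phi\in\mathcal C_c^\infty(\Omega;\C^2).
\end{equation}
\end{prop}

\begin{proof}
The Lax--Milgram theorem gives $u_0$. Fix $\phi$, and for small $\eps$ set $z_\eps=u_0+\phi_iw_i^\eps\in W_\eps$.

\smallskip
\emph{Step 1: The residual.} We have
\[
\nabla z_\eps=\phi_iJ_i^\eps+r_\eps,\qquad[z_\eps]=\phi_i[w_i^\eps],\qquad\text{where }r_\eps=\nabla u_0-\phi+w_i^\eps\nabla\phi_i .
\]
Given $v\in W_\eps$, test the equation in (a) with $\bar\phi_iv$, sum over $i$, and subtract the result from $a_\eps(z_\eps,v)$. The integrals over $\Gamma_\eps$ cancel, leaving
\begin{equation}\label{eq:res}
a_\eps(z_\eps,v)=\int_\Omega r_\eps\cdot\nabla\bar v-\int_\Omega F_\eps\bar v,\qquad F_\eps=J_i^\eps\cdot\nabla\phi_i .
\end{equation}
By (b), $\|r_\eps\|\to\|\nabla u_0-\phi\|$ and $F_\eps\rightharpoonup F:=\nabla\cdot(A\phi)$ in $L^2(\Omega)$. Thus $F_\eps$ is bounded in $L^2(\Omega)$, and Rellich's theorem gives $F_\eps\to F$ in the dual space $H^1(\Omega)'$. The equation for $u_0$ can be written in a matching form: for $V\in H^1(\Omega)$,
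\begin{equation}\label{eq:res0}
k_0^{-1}\int_{\partial\Omega}g\bar V=\int_\Omega A(\nabla u_0-\phi)\cdot\nabla\bar V-\int_\Omega F\bar V .
\end{equation}

\emph{Step 2: The estimate.} Let $v$ be $u_\eps-z_\eps$ minus its mean over $\Omega$, and take $V$ from Lemma \ref{lem:smooth}. By \eqref{eq:weak}, \eqref{eq:res} and \eqref{eq:res0},
\begin{align*}
a_\eps(v,v)={}&\int_\Omega A(\nabla u_0-\phi)\cdot\nabla\bar V-\int_\Omega r_\eps\cdot\nabla\bar v+\int_\Omega(F_\eps-F)\bar V\\
&+\int_\Omega F_\eps(\bar v-\bar V)+k_0^{-1}\int_{\partial\Omega}g(\bar v-\bar V).
\end{align*}
Coercivity and the lemma give
\[
\|v\|_\eps\le C\big(\|\nabla u_0-\phi\|+\|r_\eps\|+\|F_\eps-F\|_{H^1(\Omega)'}+\eps\|F_\eps\|+\sqrt\eps\,\|g\|_{L^2(\partial\Omega)}\big).
\]
Hence $\limsup\|v\|_\eps\le C\|\nabla u_0-\phi\|$. This proves \eqref{eq:corrector}, because $\nabla u_\eps-\phi_iJ_i^\eps=\nabla v+r_\eps$.

\smallskip
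\emph{Step 3: Convergence in $L^2$.} Let $c_\eps$ be the mean of $u_\eps$ over $\Omega$. Since $z_\eps\to u_0$ in $L^2(\Omega)$ and $u_0$ has mean zero, Step 2 and \eqref{eq:poincare} give
\[
\limsup_{\eps\to0}\|u_\eps-c_\eps-u_0\|\le C\|\nabla u_0-\phi\| .
\]
The right side can be made arbitrarily small, so $u_\eps-c_\eps\to u_0$. Finally, the normalization in \eqref{eq:ueps} shows that
\[
-c_\eps|\Omega_\eps^+|=\int_{\Omega_\eps^+}(u_\eps-c_\eps)\longrightarrow(1-\theta)\int_\Omega u_0=0 .
\]
As $|\Omega_\eps^+|\to(1-\theta)|\Omega|>0$, we conclude that $c_\eps\to0$.
\end{proof}

\section{Periodic homogenization}\label{sec:periodic}

\subsection{The cell problem}

For $Q=Y$ or $Q=Q_N$, put $\|v\|_Q^2=\int_Q|\nabla v|^2+\int_{Q\cap\GGamma}|[v]|^2$. This seminorm vanishes only on constants. The usual proof of Poincar\'e's inequality by Rellich's theorem therefore gives
\begin{equation}\label{eq:poincareQ}
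\inf_{c\in\C}\|v-c\|_{L^2(Q)}\le C_Q\|v\|_Q .
\end{equation}
Let $W_\sharp$ be the space of periodic piecewise $H^1$ functions, and let
\[
a_Y(u,v)=\int_Y\nabla u\cdot\nabla\bar v+\alpha^{-1}\int_\Gamma[u][\bar v].
\]
The elements of $W_\sharp$ are exactly the sums $\sum_\ell\zeta(\cdot-\ell)$ with $\zeta$ piecewise $H^1$ and compactly supported. So, with $U_p=p\cdot y+w_p$, the cell problem \eqref{eq:cell} is equivalent to
\begin{equation}\label{eq:cellweak}
a_Y(U_p,v)=0\qquad\text{for all }v\in W_\sharp .
\end{equation}
By \eqref{eq:poincareQ} and the Lax--Milgram theorem, it has a unique solution $w_p\in W_\sharp/\C$, which is linear in $p$.

Define $Ap=\int_Y\nabla U_p$, so that $K^*=k_0A^T$. Taking $v=\bar w_j$ and $v=w_p$ in \eqref{eq:cellweak}, we get
\begin{equation}\label{eq:A}
Ae_i\cdot e_j=a_Y(U_{e_i},\overline{U_{e_j}}),\qquad Ap\cdot\bar p=a_Y(U_p,U_p).
\end{equation}
The first expression is symmetric in $i$ and $j$, so $K^*=k_0A$. The second has positive real part unless $U_p$ is constant on $Y$, and in that case the periodicity of $w_p$ forces $p=0$.

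\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Take $w_i^\eps=\eps w_i(\cdot/\eps)$ and $\theta=|Y^-|$ in Proposition \ref{prop:main}. Property (a) follows from (G) by scaling. Property (b) holds because $h(\cdot/\eps)\rightharpoonup\int_Yh$ in $L^2_{\rm loc}$ for every periodic $h\in L^2_{\rm loc}$. This proves (i).

For (ii), put $J_i=e_i+\nabla w_i$, and let $\psi(x,y)=\psi_1(x)\psi_2(y)$ with $\psi_1\in L^2(\Omega)$ and $\psi_2\in\mathcal C_\sharp(Y)$. The same averaging property for $h=J_i\psi_2$, together with \eqref{eq:corrector}, gives
\[
\limsup_{\eps\to0}\Big|\int_\Omega\nabla u_\eps(x)\,\psi(x,x/\eps)\,dx-\int_\Omega\int_Y\partial_iu_0(x)J_i(y)\psi(x,y)\,dy\,dx\Big|\le C_\psi\|\nabla u_0-\phi\| .
\]
Since $\phi$ is arbitrary, the left side vanishes. Such products $\psi$ span a dense subspace of $L^2(\Omega;\mathcal C_\sharp(Y))$, and $\nabla u_\eps$ is bounded in $L^2(\Omega)$ by \eqref{eq:apriori}. Hence $\nabla u_\eps$ two-scale converges to $\partial_iu_0\,J_i=\nabla u_0+\nabla_yu_1$.
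\end{proof}

\section{Effective admittivity in the dilute limit}\label{sec:dilute}

In this section $a_Y$ and $w_p$ are defined with $\rho\alpha$ in place of $\alpha$, and constants do not depend on $\rho$. Let
\[
G(x)=-\sum_{\ell\in\Z^2\setminus\{0\}}\frac{e^{2\pi i\ell\cdot x}}{4\pi^2|\ell|^2},
\]
so that $\Delta G=\delta_0-1$ on the torus. Near $0$, the function $R=G-\frac1{2\pi}\ln|x|$ satisfies $\Delta R=-1$, and so it is smooth. It is also invariant under a quarter turn. Hence $\nabla^2R(0)$ is a scalar matrix of trace $-1$, and $R$ is even. Therefore
\begin{equation}\label{eq:R}
\nabla^2R(x)=-\tfrac12I+O(|x|^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dilute}]
\emph{Step 1: An explicit approximate corrector.} Fix a unit vector $q$, which plays the role of the field felt by the cell. Put $\psi=q_i\psi_i^*$ and
\[
\varphi(y)=\rho\alpha\,\psi\Big(\frac{y-y_0}\rho\Big),\qquad z(x)=\int_\Gamma\frac{\partial G(x-y)}{\partial n(y)}\,\varphi(y)\,ds(y).
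\]
The function $z$ is periodic and harmonic off $\GGamma$. Near the cell,
\[
z(x)=\mathcal D_\Gamma\varphi(x)-\int_\Gamma\nabla R(x-y)\cdot n(y)\,\varphi(y)\,ds(y),
\]
so $[z]=-\varphi$. Rescaling \eqref{eq:M} gives
\[
\mathcal L_\Gamma\varphi=-q\cdot n-\frac{\varphi}{\rho\alpha},\qquad m:=\int_\Gamma\varphi\,n=fM^Tq,\qquad\int_\Gamma|\varphi|\le C\rho^2 .
\]
By \eqref{eq:R}, we have $\partial_nz=\mathcal L_\Gamma\varphi+\frac12m\cdot n+r$ on $\Gamma$, with $|r|\le C\rho^4$. Choosing the mean field to be $p=q-\frac12m$, we obtain
\begin{equation}\label{eq:almost}
\partial_n(p\cdot y+z)=\frac{[z]}{\rho\alpha}+r\quad\text{on }\Gamma .
\end{equation}
Thus $z$ solves the cell problem for $p$, up to the error $r$.

\smallskip
\emph{Step 2: The estimate.} By \eqref{eq:green}, \eqref{eq:cellweak} and \eqref{eq:almost}, the periodic function $v=w_p-z$ satisfies $a_Y(v,v)=\int_\Gamma r[\bar v]$. Taking real parts gives $\|[v]\|_{L^2(\Gamma)}\le C\rho\|r\|_{L^2(\Gamma)}$, and so
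\[
\int_\Gamma|[v]|\le C\rho\,|\Gamma|\sup_\Gamma|r|\le C\rho^6 .
\]
Green's formula with a constant field now shows that
\[
Ap=p-\int_\Gamma[w_p]\,n=p+m+O(f^3)=q+\tfrac12m+O(f^3).
\]
Since $q$ is arbitrary, $A(I-\frac f2M^T)=I+\frac f2M^T+O(f^3)$. Transposing, we conclude that
\[
k_0^{-1}K^*=\big(I-\tfrac f2M\big)^{-1}\big(I+\tfrac f2M\big)+O(f^3)=I+fM\big(I-\tfrac f2M\big)^{-1}+O(f^3).\qedhere
\]
\end{proof}

\section{Stochastic homogenization}\label{sec:random}

It remains to construct the random correctors and to check the hypotheses of Proposition \ref{prop:main}. We write $Pv$ for the extension of $v$ from the outside of the cells to their inside, performed in each square $\ell+Y$ by Lemma \ref{lem:ext}. By that lemma, $\nabla Pv$ is stationary if $\nabla v$ is, and $v-Pv$ is stationary if $\nabla v$ and $[v]$ are stationary and square integrable. In both cases square integrability is inherited.

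\begin{lem}\label{lem:sub}
Let $V$ be a random function in $H^1_{\rm loc}(\R^2)$. Assume that $\nabla V$ is stationary and square integrable, and that $\E\int_Y\nabla V=0$. Then almost surely, for every $N$,
\[
\inf_{c\in\C}\|\eps V(\cdot/\eps)-c\|_{L^2(Q_N)}\longrightarrow0\qquad\text{as }\eps\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:ergodic} and Poincar\'e's inequality, $\eps V(\cdot/\eps)$ minus its mean over $Q_N$ tends to $0$ weakly in $H^1(Q_N)$. Apply Rellich's theorem.
\end{proof}

\subsection{Auxiliary problem: proof of Theorem \ref{thm:aux}}

We work in the undeformed coordinates. For a union $S$ of unit squares, put
\[
b_S(u,v)=\int_S\Lambda\nabla u\cdot\nabla\bar v+\alpha^{-1}\int_{S\cap\GGamma}\mu\,[u][\bar v],
\]
where $\Lambda=(\det\nabla\Phi)(\nabla\Phi^T\nabla\Phi)^{-1}$ and $\mu$ is the length of the tangential derivative of $\Phi$. The real symmetric matrix $\Lambda$ and the scalar $\mu$ are stationary, and they are bounded above and below by positive constants. With $U_p=p\cdot\Phi+\tilde w_p$, condition (i) says that almost surely
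\begin{equation}\label{eq:pathwise}
b_{\R^2}(U_p,\zeta)=0\quad\text{for all compactly supported piecewise $H^1$ functions }\zeta .
\end{equation}
Condition (iii) says that $\E\int_{\partial Y}\tilde w_p\,n=0$. In particular it does not depend on the extension, and we may take $\tilde w_p^{\rm ext}=P\tilde w_p$.

\begin{proof}[Proof of Theorem \ref{thm:aux}]
\emph{Step 1: Existence.} Let $\W$ be the space of random piecewise $H^1$ functions $v$, modulo random constants, such that $\nabla v$ and $[v]$ are stationary and square integrable and $\E\int_{\partial Y}v\,n=0$. Give it the norm $(\E\|v\|_Y^2)^{1/2}$. This is a Hilbert space. Indeed, $\E\|v\|_{Q_N}^2=4N^2\,\E\|v\|_Y^2$. So by \eqref{eq:poincareQ} a Cauchy sequence, normalized by $\int_Yv=0$, converges in $L^2(\mathcal O;H^1(Q_N\setminus\GGamma))$ for every $N$, and the defining conditions pass to the limit.

The Lax--Milgram theorem gives $\tilde w_p\in\W$, linear in $p$, with
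\begin{equation}\label{eq:mean}
\E\,b_Y(U_p,v)=0\qquad\text{for all }v\in\W .
\end{equation}
Conditions (ii) and (iii) hold by construction. To obtain \eqref{eq:pathwise}, take a deterministic $\zeta$ and a bounded random variable $X$, and set
\[
v(y,\gamma)=\sum_{\ell\in\Z^2}X(\tau_\ell\gamma)\,\zeta(y-\ell).
\]
This function is stationary, so $\E v$ is periodic and $v\in\W$. By stationarity and the invariance of $\mathbb P$, the $\ell$-th term contributes $\E(\bar X\,b_{Y-\ell}(U_p,\zeta))$ to \eqref{eq:mean}. Summing gives $\E(\bar X\,b_{\R^2}(U_p,\zeta))=0$. Since $X$ is arbitrary and a countable dense family of functions $\zeta$ suffices, \eqref{eq:pathwise} follows.

\smallskip
\emph{Step 2: Uniqueness.} Let $v$ be the difference of two solutions in the undeformed coordinates, and let $V=Pv$. Then $\nabla V$ is stationary and $\E\int_Y\nabla V=0$.

Let $\xi$ be the continuous function on $[0,\infty)$ that equals $1$ on $[0,N]$, decreases linearly by $1/N$ on $[k,k+d]$ for each integer $N\le k<2N$, and is locally constant elsewhere. The cut-off $\chi(y)=\xi(\max(|y_1|,|y_2|))$ equals $1$ on $Q_N$ and $0$ outside $Q_{2N}$. Its gradient is bounded by $C/N$ and vanishes in every cell, so $v=V$ wherever $\nabla\chi\ne0$. Take real parts in $b_{\R^2}(v,\chi^2(v-c))=0$ and use the Cauchy--Schwarz inequality. This gives $\int\chi^2|\nabla v|^2\le C\int|\nabla\chi|^2|V-c|^2$, and after rescaling,
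\begin{equation}\label{eq:cacc}
\frac1{N^2}\int_{Q_N}|\nabla v|^2\le C\inf_{c\in\C}\big\|N^{-1}V(N\,\cdot)-c\big\|_{L^2(Q_2)}^2 .
\end{equation}

By the Sobolev--Poincar\'e inequality in the plane, the right side is at most $C(N^{-2}\int_{Q_{2N}}|\nabla V|)^2$, which has a finite limit almost surely. The ergodic theorem, applied to the truncations of $|\nabla v|^2$, shows that $\nabla v$ is square integrable. Then so is $\nabla V$, and by Lemma \ref{lem:sub} the right side of \eqref{eq:cacc} tends to $0$. Hence $\E\int_Y|\nabla v|^2=0$. The equation for $v$ now gives $[v]=0$, so $v$ is a random constant.
\end{proof}

\subsection{Proof of the homogenization theorem}

\begin{proof}[Proof of Theorem \ref{thm:random}]
All limits below hold almost surely.

\smallskip
\emph{Step 1: Averages in the deformed medium.} By \eqref{eq:Phi2}, the maps $\Phi_\eps=\eps\Phi(\cdot/\eps)$ converge uniformly to the identity. So $\nabla\Phi(\cdot/\eps)\to I$ in distributions, and \eqref{eq:ergodic} gives $\E\int_Y\nabla\Phi=I$. In particular $\varrho=1$.

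Suppose that $F\circ\Phi$ is stationary and square integrable. Then $F(\cdot/\eps)$ is bounded in $L^2_{\rm loc}$, and for $\zeta\in\mathcal C_c(\R^2)$,
\[
\int F(x/\eps)\,\zeta(x)\,dx=\int\big((F\circ\Phi)\det\nabla\Phi\big)(y/\eps)\;\zeta(\Phi_\eps(y))\,dy .
\]
Since $\zeta\circ\Phi_\eps\to\zeta$ uniformly, with supports in a fixed ball, \eqref{eq:ergodic} yields
\begin{equation}\label{eq:ergodic2}
F(\cdot/\eps)\rightharpoonup\E\int_{\Phi(Y)}F\quad\text{weakly in }L^2_{\rm loc}(\R^2).
\end{equation}
The choice $F=1$ shows that $\E|\Phi(Y)|=1$. Hence $\theta=\E|\Phi(Y^-)|\le1-\kappa|Y^+|<1$.

\smallskip
\emph{Step 2: The hypotheses of Proposition \ref{prop:main}.} Define $Ap=\E\int_{\Phi(Y)}(p+\nabla w_p)$. Then $K^*=k_0A^T$ and $Ap\cdot\bar q=\E\,b_Y(U_p,q\cdot\Phi)$. By \eqref{eq:mean}, the identities \eqref{eq:A} hold with $\E\,b_Y$ in place of $a_Y$. Thus $A$ is symmetric, and $\Re(Ap\cdot\bar p)>0$ unless $U_p$ is almost surely constant on $Y$. In that case
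\[
0=\E\int_{\partial Y}U_p\,n=\E\int_Y\nabla(p\cdot\Phi)=p .
\]

Next, write $\tilde w_{e_i}=P\tilde w_{e_i}+(\tilde w_{e_i}-P\tilde w_{e_i})$. Lemma \ref{lem:sub} applies to the first term and \eqref{eq:ergodic} to the second. So there are constants $c_i^\eps$ such that $\eps\tilde w_{e_i}(\cdot/\eps)-c_i^\eps\to0$ in $L^2$ of a fixed square containing all the sets $\Phi_\eps^{-1}(\Omega)$. Changing variables, we get
\[
w_i^\eps:=\eps w_{e_i}(\cdot/\eps)-c_i^\eps\longrightarrow0\quad\text{in }L^2(\Omega).
\]
Property (a) follows from (G) by scaling. The two weak limits in (b) follow from \eqref{eq:ergodic2}, applied to $e_i+\nabla w_{e_i}$ and to the indicator function of $\Phi(\Z^2+Y^-)$.

\smallskip
\emph{Step 3: Conclusion.} Proposition \ref{prop:main} gives the unique solution $u_0$ and the convergence $u_\eps\to u_0$ in $L^2(\Omega)$. Together with $\chi_{\Omega_\eps^-}\rightharpoonup\theta$, this proves (ii).

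On each retained set $\eps\Phi(\ell+Y)$, define $u_\eps^{\rm ext}=\big(P(u_\eps\circ\eps\Phi)\big)\circ(\eps\Phi)^{-1}$, and let $u_\eps^{\rm ext}=u_\eps$ elsewhere. Rescaling Lemma \ref{lem:ext} and summing over the squares gives
\[
\|\nabla u_\eps^{\rm ext}\|+\eps^{-1}\|u_\eps^{\rm ext}-u_\eps\|\le C\|u_\eps\|_\eps .
\]
By \eqref{eq:apriori} and (ii), $u_\eps^{\rm ext}$ is bounded in $H^1(\Omega)$ and tends to $u_0$ in $L^2(\Omega)$. This proves (i).
\end{proof}

\section{Concluding remarks}

The convergence argument of Section \ref{sec:analysis} sees the shape of the cells only through the interior trace inequality \eqref{eq:trace}. This is why one proof serves for periodic and random media, and why the periodic cells need no clearance from $\partial\Omega$. The argument also gives the strong approximation \eqref{eq:corrector} of the electric field in both settings. We have not treated the imaging procedures of \cite{AGGJS}, nor the first-order formula for random dilute suspensions, which is derived there formally.

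\appendix

\section{Extension lemma}

The following construction is due to Cioranescu and Saint Jean Paulin \cite{CSJP}. It is used only in Section \ref{sec:random}.

\begin{lem}\label{lem:ext}
Let $Y^+$ be connected. There is a linear map $P:H^1(Y\setminus\Gamma)\to H^1(Y)$ such that $Pv=v$ on $Y^+$ and
\[
\|\nabla Pv\|_{L^s(Y)}\le C\|\nabla v\|_{L^s(Y^+)}\quad(s=1,2),\qquad\|v-Pv\|_{L^2(Y)}\le C\|v\|_Y .
\]
In particular, $\nabla Pv$ depends only on $\nabla v$, and $v-Pv$ depends only on $\nabla v$ and $[v]$.
\end{lem}

\begin{proof}
Reflection across $\Gamma$, followed by a cut-off, gives an extension operator $E:W^{1,s}(Y^+)\to W^{1,s}(Y)$ that is bounded for $s=1,2$. Set $Pv=c+E(v|_{Y^+}-c)$, where $c$ is the mean of $v$ over $Y^+$. The first estimate follows from Poincar\'e's inequality on $Y^+$. The map $v\mapsto v-Pv$ is bounded from $H^1(Y\setminus\Gamma)$ to $L^2(Y)$ and vanishes on constants, so the second follows from \eqref{eq:poincareQ}.
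\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaire} G. Allaire, Homogenization and two-scale convergence, SIAM J. Math. Anal., 23 (1992), 1482--1518.

\bibitem{AM} G. Allaire and F. Murat, Homogenization of the Neumann problem with nonisolated holes, Asymptotic Anal., 7 (1993), 81--95.

\bibitem{AG} M. Amar and R. Gianni, Error estimate for a homogenization problem involving the Laplace--Beltrami operator, Math. Mech. Complex Syst., 6 (2018), no.~1; arXiv:1705.04345.

\bibitem{AGGJS} H. Ammari, J. Garnier, L. Giovangigli, W. Jing and J.-K. Seo, Spectroscopic imaging of a dilute cell suspension, arXiv:1310.1292 (2013).

\bibitem{AKT} H. Ammari, H. Kang and K. Touibi, Boundary layer techniques for deriving the effective properties of composite materials, Asymptot. Anal., 41 (2005), 119--140.

\bibitem{Arnold} D. N. Arnold, An interior penalty finite element method with discontinuous elements, SIAM J. Numer. Anal., 19 (1982), 742--760.

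\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BLL} X. Blanc, C. Le Bris and P.-L. Lions, Stochastic homogenization and random lattices, J. Math. Pures Appl., 88 (2007), 34--63.

\bibitem{CSJP} D. Cioranescu and J. Saint Jean Paulin, Homogenization in open sets with holes, J. Math. Anal. Appl., 71 (1979), 590--607.

\bibitem{DMP} M. Dalla Riva, P. Musolino and R. Pukhtaievych, Series expansion for the effective conductivity of a periodic dilute composite with thermal resistance at the two-phase interface, Asymptot. Anal., doi:10.3233/ASY-181495.

\bibitem{DLT} P. Donato, K. H. Le Nguyen and R. Tardieu, The periodic unfolding method for a class of imperfect transmission problems, J. Math. Sci., 176 (2011), 891--927.

\bibitem{DG} M. Duerinckx and A. Gloria, The Clausius--Mossotti formula, arXiv:2211.05379 (2022).

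\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Hummel} H.-K. Hummel, Homogenization for heat transfer in polycrystals with interfacial resistances, Appl. Anal., 75 (2000), 403--424.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Jing} W. Jing, Homogenization of randomly deformed conductivity resistant membranes, arXiv:1406.0580 (2014).

\bibitem{Kozlov} S. M. Kozlov, The averaging of random operators, Mat. Sb., 109(151) (1979), 188--202.

\bibitem{McLean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Milton} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Monsurro} S. Monsurr\`o, Homogenization of a two-component composite with interfacial thermal barrier, Adv. Math. Sci. Appl., 13 (2003), 43--63.

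\bibitem{MT} F. Murat and L. Tartar, H-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{Neukamm} S. Neukamm, An introduction to the qualitative and quantitative theory of homogenization, arXiv:1707.08992 (2017).

\end{thebibliography}

\end{document}
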